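\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.12in]{geometry}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Short Proofs for North-East Lattice Paths\\ with Few Collinear Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Write $A(k)$ for the greatest length of a north-east lattice path with no $k$ vertices on a line. Korsky (2026) proved that
\[
\exp\left(\Omega(k^{1/3})\right)\le A(k)\le
\exp\left(\left(\frac2e+o(1)\right)(k-1)^2\right).
\]
We give short proofs of both inequalities, in the stronger form
\[
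\exp\left(\Omega(k^{1/3}\log k)\right)\le A(k)\le k^2\exp\left(\frac{2k^2}{e}\right).
\]
The lower bound comes from an explicit path defined by counting digits in a prime base. The upper bound uses one extremal choice and Minkowski's theorem.
\end{abstract}

\section{Introduction}

Start at the origin of $\Z^2$ and make finitely many moves, each equal to $(1,0)$ or $(0,1)$. The result is called a north-east lattice path. For $k\ge2$, we write $A(k)$ for the largest number of moves such a path can make if no line is to contain $k$ of its vertices.

\bigskip
\noindent
The finiteness of $A(k)$ was posed as a problem by Brown \cite{Brown} and established by Montgomery \cite{Montgomery}. The first estimates were $\log A(k)=O(k^4)$, due to Gerver and Ramsey \cite{GerverRamsey}, and $\log A(k)=\Omega((\log k)^2)$, due to Gerver \cite{Gerver}. Korsky \cite{Korsky} improved both, obtaining
\[
ck^{1/3}\le\log A(k)\le\left(\frac2e+o(1)\right)(k-1)^2
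\]
for some $c>0$ and all large $k$. His upper bound iterates a density increment, with a case analysis of Farey fractions to obtain the constant. His lower bound analyzes a random multiscale path through anti-concentration and high moments. We know of no other proof of either bound.

\bigskip
\noindent
For small $k$, see the computations of Barnoff and Bright \cite{BarnoffBright}. In three dimensions, Cambie and Kalviainen \cite{CK} recently used $2$-adic valuations to construct an infinite walk with bounded steps and no three collinear vertices. Cambie, Kalviainen, and Shallit \cite{CKS} extended the method to walks with unit steps in dimensions $3$, $4$, and $6$. Our lower bound adapts their method to the plane.

\bigskip
\noindent
We first prove an explicit form of Korsky's upper bound.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $k\ge2$,
\[
A(k)\le k^2\exp\left(\frac{2k^2}{e}\right).
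\]
In particular, $\log A(k)\le(2/e+o(1))(k-1)^2$ as $k\to\infty$.
\end{theorem}

\smallskip
\noindent
We then prove his lower bound, with an extra factor $\log k$ in the exponent.

\begin{theorem}[Digit-counting lower bound]\label{thm:lower}
For every prime $p$, there is a north-east path with $2p^p-1$ moves and at most $p\binom{p+2}{2}$ vertices on each line. Consequently, for some absolute constant $c>0$ and all large $k$,
\[
\log A(k)\ge c\,k^{1/3}\log k.
\]
\end{theorem}

\smallskip
\noindent
The only results we quote are Minkowski's convex body theorem and Bertrand's postulate. All logarithms are natural.

\section{Proof Overview}

\subsection{Upper bound}

The density of a time interval is the proportion of its moves that go north. We choose an interval maximizing
\[
\text{density}+\varepsilon\log(\text{length}),
\qquad \varepsilon=\frac{e}{4k^2}.
\]
Comparison with the whole path shows that this interval is not too short. Comparison with its own prefixes and suffixes confines its vertices to a thin strip. Minkowski's theorem covers the lattice points of the strip by few parallel lines, so the interval cannot be long either.

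\bigskip
\noindent
This is a reorganization of the density increment argument of \cite{Korsky}. The coordinates, the counting along parallel lines, and the use of $\log x\le x/e$ all come from there. The extremal choice, a familiar device, replaces the iteration and its stopping rule. Minkowski's theorem, used in the standard way to bound a lattice width, replaces the Farey analysis.

\subsection{Lower bound}

In column $x$, our path makes one north move for each digit $1$ in the base-$p$ expansion of $x$. Take two columns with equally many such digits, and let $v$ be the lowest position in which their expansions differ. The chord joining their bottom vertices turns out to have slope
\[
\frac vp+(\text{a fraction with denominator prime to }p).
\]
If the expansions have at most $p$ digits, the slope therefore determines $v$. So in a collinear family of such vertices, all columns have different digits in one fixed position, and there are at most $p$ of them. The whole path is covered by $O(p^2)$ sets with this property.

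\bigskip
\noindent
The idea of recovering $v$ from a chord between two points in the same digital state is due to Cambie and Kalviainen \cite{CK}. The count of $p$ points (for $p=3$) and the covering of a unit-step walk by translates appear in \cite[Section~4]{CKS}. Summatory functions of digits are classical; see Delange \cite{Delange}. What we add is the choice of digit function, whose term $v/p$ makes the argument work in two dimensions for $p$ scales.

\section{Encoding and Elementary Facts}

For a path with $n$ moves, let $S_t$ be the number of north moves among the first $t$, where $0\le t\le n$. The points $(t,S_t)$ are the images of the vertices under the invertible linear map $(x,y)\mapsto(x+y,y)$, so they have the same collinearities as the vertices.

\bigskip
\noindent
Minkowski's theorem states that a compact convex set $K\subset\R^2$, symmetric about the origin and of area at least $4$, contains a nonzero point of $\Z^2$. We recall the reason. If the area exceeds $4$, then $\frac12K$ has area greater than $1$, so two of its points differ by a nonzero integer vector, and this vector lies in $\frac12K-\frac12K=K$. The case of area $4$ follows by compactness.

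\begin{lemma}[Thin strips]\label{lem:strip}
Let $k\ge2$, $L\ge1$, and $\alpha\in\R$. Suppose that the integers $y_0,\ldots,y_L$ satisfy
\[
|y_t-\alpha t|\le\frac{L}{4k^2}\qquad(0\le t\le L),
\]
and that no $k$ of the points $(t,y_t)$ are collinear. Then $L\le k^2$.
\end{lemma}

\begin{proof}
The set of $(a,b)\in\R^2$ with
\[
|a-\alpha b|+\frac{|b|}{2k^2}\le\frac1k
\]
is a shear of a rhombus with diagonals $2/k$ and $4k$, so it has area $4$. By Minkowski's theorem it contains an integer point $(a,b)\ne(0,0)$. Any two of the integers
\[
by_t-at=b(y_t-\alpha t)-(a-\alpha b)t\qquad(0\le t\le L)
\]
differ by at most $|b|L/(2k^2)+|a-\alpha b|L\le L/k$. They therefore take at most $L/k+1$ values. Each value defines a line, and so occurs at most $k-1$ times. Thus $L+1\le(k-1)(L/k+1)$, which rearranges to $L\le k(k-2)$.
\end{proof}

\section{The Upper Bound}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
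Take a path with $n\ge1$ moves and no $k$ collinear vertices. After reflecting in the diagonal if necessary, we have $S_n\ge n/2$. Put $\varepsilon=e/(4k^2)$, and choose integers $0\le s<s'\le n$ to maximize
\[
\frac{S_{s'}-S_s}{s'-s}+\varepsilon\log(s'-s).
\]
Write the chosen interval as $[u,u+L]$, and let $\alpha=(S_{u+L}-S_u)/L\le1$ be its density. Comparison with $[0,n]$ gives $\frac12+\varepsilon\log n\le1+\varepsilon\log L$, that is,
\begin{equation}\label{eq:long}
n\le L\exp\left(\frac{2k^2}{e}\right).
\end{equation}

\smallskip
\noindent
By maximality, an interval of length $\ell\ge1$ has density at most $\alpha+\varepsilon\log(L/\ell)$. Since $\log x\le x/e$, the number of north moves in it is at most
\[
\alpha\ell+\varepsilon\ell\log\frac L\ell\le\alpha\ell+\frac{L}{4k^2}.
\]
Set $y_t=S_{u+t}-S_u$, so that $y_0=0$ and $y_L=\alpha L$. For $0<t<L$, apply the last bound to $[u,u+t]$ and to $[u+t,u+L]$:
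\[
y_t\le\alpha t+\frac{L}{4k^2},
\qquad
\alpha L-y_t\le\alpha(L-t)+\frac{L}{4k^2}.
\]
Hence $|y_t-\alpha t|\le L/(4k^2)$ for all $0\le t\le L$. Lemma \ref{lem:strip} gives $L\le k^2$, and \eqref{eq:long} finishes the proof.
\end{proof}

\section{The Lower Bound}

\subsection{A digit-counting function}

Fix a prime $p$. For an integer $x\ge0$, let $w(x)$ be the number of digits equal to $1$ in the base-$p$ expansion of $x$, and put
\[
f(x)=\sum_{0\le i<x}w(i).
\]
Counting the digits of $0,\ldots,p^v-1$ one position at a time gives $f(p^v)=vp^{v-1}$ for $v\ge0$. For $a\ge0$ and $0\le r<p^v$ we have $w(ap^v+r)=w(a)+w(r)$. Splitting $[0,ap^v+r)$ into $a$ blocks of length $p^v$ and one of length $r$, we obtain
\begin{equation}\label{eq:blocks}
f(ap^v+r)=p^vf(a)+avp^{v-1}+rw(a)+f(r).
\end{equation}

\begin{lemma}[Equal digit counts]\label{lem:digits}
For each $s$, a line contains at most $p$ points of
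\[
G_s=\{(x,f(x)):0\le x<p^p,\ w(x)=s\}.
\]
\end{lemma}

\begin{proof}
Let $(x,f(x))$ and $(x',f(x'))$ be distinct points of $G_s$. Let $v\in\{0,\ldots,p-1\}$ be the lowest position in which the base-$p$ digits of $x$ and $x'$ differ. Then
\[
x=ap^v+r,\qquad x'=a'p^v+r,\qquad 0\le r<p^v,\qquad p\nmid a'-a,
\]
and $w(a)=w(a')=s-w(r)$. The last two terms of \eqref{eq:blocks} are therefore the same for $x$ and $x'$, and the chord has slope
\[
\frac{f(x')-f(x)}{x'-x}=\frac vp+\frac{f(a')-f(a)}{a'-a}.
\]
Suppose that two chords, with positions $v_1$ and $v_2$, have equal slopes. Then $(v_1-v_2)/p$ is a difference of fractions whose denominators are prime to $p$. Hence $p\mid v_1-v_2$, and so $v_1=v_2$.

\bigskip
\noindent
Thus all pairs of points of $G_s$ on a given line have the same $v$. The $x$-coordinates of these points have pairwise different digits in position $v$, so there are at most $p$ of them.
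\end{proof}

\subsection{From digit counts to line multiplicity}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Since $f(x+1)=f(x)+w(x)$, the points
\[
(x,f(x)+j),\qquad 0\le x<p^p,\quad 0\le j\le w(x),
\]
are the vertices of a north-east path. It makes $p^p-1$ east moves and $f(p^p)=p^p$ north moves. Each vertex lies in one of the $\binom{p+2}{2}$ sets
\[
G_s+(0,j),\qquad 0\le j\le s\le p.
\]
By Lemma \ref{lem:digits}, a line meets each of these sets in at most $p$ points. This proves the first assertion.

\bigskip
\noindent
For $k\ge64$, Bertrand's postulate provides a prime $p$ with $k^{1/3}/4\le p\le k^{1/3}/2$. Then $p\binom{p+2}{2}\le2p^3<k$, so $A(k)\ge p^p$ and
\[
\log A(k)\ge p\log p\ge\frac{k^{1/3}}{4}\log\frac{k^{1/3}}{4}
=\left(\frac1{12}-o(1)\right)k^{1/3}\log k.\qedhere
\]
\end{proof}

\section{Limitations of the Present Methods}

The powers of $k$ in our bounds on $\log A(k)$ are the same as in \cite{Korsky}, and the true order of growth remains open.

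\bigskip
\noindent
In the upper bound, Lemma \ref{lem:strip} requires a strip whose height is $O(k^{-2})$ times its length. This leads to the choice $\varepsilon\asymp k^{-2}$, and the extremal choice costs a factor $\exp(1/(2\varepsilon))$.

\bigskip
\noindent
In the lower bound, the slope formula identifies $v$ only modulo $p$, which is why we stop at $p^p$ columns. The line count is a product of three factors of order $p$: one for the digit count $s$, one for the offset $j$, and one from Lemma \ref{lem:digits}. The last factor is essentially sharp, since $G_0$ contains the collinear points $(x,1)$ for $2\le x<p$. We do not know whether a single line can be nearly this rich in a positive proportion of the sets $G_s+(0,j)$.

\end{document}
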